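# Resonant wind stress on a rotating Navier–Stokes fluid: the sharp amplitude threshold and the limit at the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalibard and Saint-Raymond justified the envelope approximation for a linearised rotating fluid driven by a resonant surface stress, under a technical bound on the amplitude $\beta$. We prove it for Leray solutions of the nonlinear equations and arbitrary square-integrable stresses, under the optimal condition $\beta\nu^{3/4}\to0$, where $\nu$ is the vertical viscosity. We also determine the limit at the threshold $\beta=\nu^{-3/4}$. A surface layer of thickness $\nu^{1/2}$ and amplitude $\nu^{-1/4}$ then carries energy of order one. Its profile solves a forced Young–Ben Jelloul equation, and the convergence is strong in $L^\infty_tL^2$.

## 1. Introduction

### 1.1 The problem

Let $\Omega=\mathbb T^2\times(0,1)$, with points $(x,z)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$ has normalised measure. Put $Ju=e_3\times u$, and let the subscript $h$ denote horizontal components or derivatives. We consider

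$$
\begin{gathered}
\partial_tu+\theta\,u\cdot\nabla u+\varepsilon^{-1}Ju+\nabla p=\Delta_hu+\nu\partial_z^2u,\qquad \operatorname{div}u=0,\qquad u(0)=\gamma,\\
u|_{z=0}=0,\qquad u_3|_{z=1}=0,\qquad \partial_zu_h|_{z=1}=\beta\sigma^\varepsilon
\end{gathered}\tag{1}
$$

along a sequence $(\varepsilon,\nu)\to(0,0)$. The problem is linear if $\theta=0$ and nonlinear if $\theta=1$.

Let $H$ be the space of divergence-free $L^2$ fields tangent to $\partial\Omega$, let $\mathbb P$ be the orthogonal projection onto $H$, and let $L=\mathbb PJ$. Throughout,
$$\tau=t/\varepsilon,\qquad \kappa_\varepsilon=\nu/\varepsilon,\qquad \ell=\sqrt\nu,\qquad \delta=\sqrt{\varepsilon\nu}.$$

### 1.2 Previous results

**Resonant stress.** Dalibard and Saint-Raymond [DS] treat $\theta=0$ and $\sigma^\varepsilon=\sigma(\tau,x)$, where $\sigma$ is a trigonometric polynomial that may contain the inertial frequencies $\pm1$. They prove
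$$u-e^{-\tau L}v\to0\quad\text{in }L^\infty_{\rm loc}(\mathbb R_+;L^2),\tag{2}$$
where $v$ solves an envelope equation, under the assumption
$$\beta=O(\nu^{-\alpha_0}\varepsilon^{1/4})\quad\text{for some }\alpha_0<7/12.\tag{3}$$
They leave the nonlinear resonant problem open [DS, §6.2].

**Non-resonant stress.** For $\theta=1$, Masmoudi [M] proved (2) for almost periodic stresses whose frequencies avoid $\pm1$; see also [GM, CDGG] for the unforced problem. Dalibard [D] treats random stationary stresses, assuming $\nu=O(\varepsilon)$, $\beta\sqrt{\varepsilon\nu}=O(1)$, $\partial_z\gamma\in L^2$, and no spectrum near $\pm1$. The recent works [CFG, GS] concern topography and transport noise, with well-prepared data.

**Near-inertial waves.** Young and Ben Jelloul [YBJ] derived an amplitude equation for these waves by formal multiple scales; see also [V]. I know of no earlier rigorous derivation of such an equation from (1), and of no improvement of (3).

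### 1.3 The limit equations

We write the stress as
$$\beta\sigma^\varepsilon=\nu^{-3/4}g^\varepsilon+(\varepsilon\nu)^{-1/2}\Sigma,\qquad \Sigma=\sum_{\mu\ne\pm1}\Sigma_\mu(t,x)e^{-i\mu\tau}.\tag{4}$$
Here $g=g^\varepsilon$ is **any** sequence bounded in $L^2((0,T)\times\mathbb T^2)$ for every $T$. The optional term $\Sigma$ is a non-resonant wind of the size allowed in [D]. It is a real finite sum, and each $\Sigma_\mu$ is a trigonometric polynomial in $x$ with $C^1$ coefficients.

The complexification of $H$ has an orthonormal basis $(N_j)$ with $LN_j=i\lambda_jN_j$. For $k\in\mathbb Z^2\setminus\{0\}$ and $n\in\mathbb Z$, put $\rho=(|k|^2+\pi^2n^2)^{1/2}$, $\hat k=k/|k|$, and
$$\lambda=\frac{\pi n}{\rho},\qquad N=e^{ik\cdot x}\Big((J\hat k+i\lambda\hat k)\cos\pi nz,\ \frac{|k|}{\rho}\sin\pi nz\Big).$$
For $k=0$ and $n\ge0$, take normalised multiples of $(1,\mp i,0)\cos\pi nz$, with $\lambda=\pm1$ and $\rho=\pi n$.

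Let $\Pi_\lambda$ be the orthogonal projection of $L^2$ onto $\ker(L-i\lambda)\subset H$. The *geostrophic part* of $v$ is $U=\Pi_0v$, and its vorticity is $\zeta=\partial_1U_2-\partial_2U_1$.

For $0\le\kappa<\infty$, let $v^\kappa$ solve the **envelope equation**
$$\partial_tv+\theta Q(v)-\Delta_hv+\sqrt\kappa\,\mathcal Sv=\sqrt\kappa\,F,\qquad v(0)=\gamma.\tag{5}$$
Here $Q(v)=\mathcal Q(\Pi_0v,v)$, $\mathcal SN_j=S(\lambda_j)N_j$, and
$$
\begin{aligned}
\mathcal Q(U,w)&=\Pi_0(U\cdot\nabla\Pi_0w)+\sum_{\lambda\ne0}\Pi_\lambda\big(U\cdot\nabla\Pi_\lambda w+\Pi_\lambda w\cdot\nabla U\big),\\
S(\lambda)&=\tfrac12(1+\lambda)^2\sqrt{1-\lambda}\,e^{i\pi/4}+\tfrac12(1-\lambda)^2\sqrt{1+\lambda}\,e^{-i\pi/4},\\
F&=\sum_j\langle\Sigma_{\lambda_j},N_{j,h}|_{z=1}\rangle N_j\qquad\text{(a finite sum)}.
\end{aligned}
$$
For $\theta=0$ and $\Sigma=0$ this is the envelope equation of [DS]. The Ekman coefficients printed there have an extra factor $(2\pi)^{-2}$, apparently a normalisation slip. Our value $S(0)=1/\sqrt2$ agrees with [D].

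The **layer equation**, for $M(t,x,Z)\in\mathbb R^2$ with $Z>0$, is
$$
\begin{gathered}
\partial_tM+\theta\Big(U\cdot\nabla_h+\frac\zeta2J\Big)M-\frac\kappa2J\Delta_h\partial_Z^{-2}M=\Delta_hM+\partial_Z^2M,\\
-\partial_ZM|_{Z=0}=G,\qquad M(0)=0,
\end{gathered}\tag{6}
$$
where $U=\Pi_0v^\kappa$. This is a viscous, forced form of the equation in [YBJ].

Precisely, we require that $M\in L^2_{\rm loc}(\mathbb R_+;H^1(\mathbb T^2\times\mathbb R_+))$ be weakly continuous in $L^2$ with $M(0)=0$. Its cosine transform $\hat M=\sqrt{2/\pi}\int_0^\infty M\cos(\xi Z)\,dZ$ must satisfy, in distributions for $\xi>0$,
$$\partial_t\hat M+\theta\Big(U\cdot\nabla_h+\frac\zeta2J\Big)\hat M+\frac{\kappa}{2\xi^2}J\Delta_h\hat M-\Delta_h\hat M+\xi^2\hat M=\sqrt{2/\pi}\,G.\tag{7}$$
For $\kappa=\infty$, we define $M=M(t,Z)$ as the solution of $\partial_tM=\partial_Z^2M$ with $-\partial_ZM|_{Z=0}=\int G\,dx$ and $M(0)=0$.

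### 1.4 New results

Let $\gamma\in H$, and let $u$ be any sequence of Leray solutions of (1), (4).

**Theorem A (below the threshold).** Let $\Sigma=0$ and $g^\varepsilon\to0$ in $L^2((0,T)\times\mathbb T^2)$ for every $T$. If $\theta=1$, assume either $\partial_z\gamma\in L^2$ or $\varepsilon^2=o(\nu)$. Then
$$u-e^{-\tau L}v^{\kappa_\varepsilon}\to0\quad\text{in }L^\infty_{\rm loc}(\mathbb R_+;L^2(\Omega)).$$

**Theorem B (at the threshold).** Suppose that $\kappa_\varepsilon\to\kappa\in[0,\infty]$, with $\Sigma=0$ if $\kappa=\infty$. Suppose also that $e^{\tau J}g^\varepsilon\rightharpoonup G$ weakly in $L^2((0,T)\times\mathbb T^2)$ for every $T$. If $\theta=1$, assume $\varepsilon=o(\nu^{3/4})$, which is automatic when $\kappa>0$. Then
$$u-e^{-\tau L}v^{\kappa_\varepsilon}-\nu^{-1/4}\Big(e^{-\tau J}M\Big(t,x,\frac{1-z}{\sqrt\nu}\Big),\,0\Big)\to0\quad\text{in }L^\infty_{\rm loc}(\mathbb R_+;L^2(\Omega)).$$

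The limits $\kappa$ and $G$ always exist along a subsequence, so no structure is imposed on $g^\varepsilon$.

**Corollary C (sharpness).**

1. In Theorem B, the approximation (2) with $v=v^{\kappa_\varepsilon}$ holds if and only if $G=0$ when $\kappa<\infty$, and if and only if $\int G\,dx=0$ when $\kappa=\infty$.
2. Let $\gamma=0$ and $\sigma^\varepsilon=e^{-\tau J}e_1$. For either value of $\theta$ and every relation between $\varepsilon$ and $\nu$, there are solutions for which (2) holds if and only if $\beta\nu^{3/4}\to0$.

Thus (3) is replaced by the optimal condition $\beta=o(\nu^{-3/4})$. For $\nu=\varepsilon$, the admissible exponent rises from $1/3$ to $3/4$.

In the linear case, sufficiency of this condition can also be extracted from the trace estimate in [DS, Proposition 4.1]. The main new results are the nonlinear statements and Theorem B. The nonlinear statements use the geometry of [DS], which has no three-wave resonances (Lemma 1), whereas [D] allows arbitrary periods. We obtain no rates, and we do not describe the nonlinear problem above the threshold.

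**Method.** The layer has unbounded amplitude, so the usual Gronwall estimate around an approximate solution fails. We identify it as a weak limit instead. Its self-interaction is of size $\nu^{-1/4}$, but the leading part cancels between times half an inertial period apart. The energy identity for (6) then accounts for all the work done by $g$, which forces strong convergence.

We use the filtering method [S, G], classical Ekman correctors [GM, M, CDGG], and Kato's corrector [K]. Proposition 7 is in the spirit of the compensated compactness argument of [GSR].

## 2. Preliminaries

Fix an arbitrary $T$ and write $L^pY=L^p(0,T;Y)$. Convergence *in $C_w$* means weak $L^2$ convergence, uniformly on $[0,T]$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ on the relevant domain, and the product is linear in its first argument.

Put $X^s=L^2_zH^s_x$, $X=X^1$, $V=\{w\in H\cap H^1:w|_{z=0}=0\}$, and
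$$
\begin{gathered}
D(w,\phi)=\langle\nabla_hw,\nabla_h\phi\rangle+\nu\langle\partial_zw,\partial_z\phi\rangle,\qquad \|w\|_\nu^2=\|w\|^2+D(w,w),\\
A(w,\phi)=\varepsilon^{-1}\langle Jw,\phi\rangle+D(w,\phi),\qquad \mathfrak b(w;\phi)=\langle w,w\cdot\nabla\phi\rangle\quad(w\text{ real}).
\end{gathered}
$$

Let $\mathcal T=\nu\beta\sigma^\varepsilon=\ell^{1/2}g+\sqrt{\kappa_\varepsilon}\,\Sigma$. A *Leray solution* is a weakly continuous $u:\mathbb R_+\to H$, belonging to $L^2_{\rm loc}(\mathbb R_+;V)$, with $u(0)=\gamma$, such that
$$\frac d{dt}\langle u,\phi\rangle=\langle u,\partial_t\phi\rangle-A(u,\phi)+\theta\mathfrak b(u;\phi)+\langle\mathcal T,\phi_h|_{z=1}\rangle\tag{8}$$
for all $\phi\in W^{1,1}_{\rm loc}(\mathbb R_+;V)$, and, for all $t$,
$$\tfrac12\|u(t)\|^2+\int_0^tD(u,u)\le\tfrac12\|\gamma\|^2+\int_0^t\langle\mathcal T,u_h|_{z=1}\rangle.$$
Such solutions exist by the Galerkin method.

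We use the standard inequalities
$$
\begin{gathered}
\|f\|_{L^\infty_zL^2_x}^2\le\|f\|^2+2\|f\|\|\partial_zf\|\le3\ell^{-1}\|f\|_\nu^2,\\
\|f\|^2_{L^2_zL^4_x}\le C\|f\|^2_{X^{1/2}}\le C\|f\|\|f\|_X.
\end{gathered}\tag{9}
$$

Let $P_K$ project onto the modes with $\rho_j\le K$. A direct computation gives
$$(L-J)N=\nabla\big(-i|k|\rho^{-2}e^{ik\cdot x}\cos\pi nz\big)\quad(k\ne0).\tag{10}$$
For $k=0$, both $(L-J)N$ and the vertical component of $N$ vanish. Different pairs $(k,|n|)$ give orthogonal contributions. Together with Hardy's inequality and $\partial_zw_3=-\operatorname{div}_hw_h$, this yields, for $w\in H\cap X$,
$$\|w_3/z\|+\|w_3/(1-z)\|+\|w_3\|_{H^1}+\|(L-J)w\|_{H^1}\le C\|w\|_X,\tag{11}$$
$$\|w_3\|+\|(L-J)w\|\le CK^{-1}\|w\|_X\quad\text{if }P_Kw=0.\tag{12}$$
Also, $\|\partial_zw\|^2=\sum_j\pi^2n_j^2|\langle w,N_j\rangle|^2$.

The structure in the next lemma is classical [BMN]. The cancellation in its proof is due to Greenspan [Gr].

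**Lemma 1.** For real $v\in H$, the mean value in $s$ of $e^{i\lambda_js}\mathfrak b(e^{-sL}v;N_j)$ is $-\langle Q(v),N_j\rangle$. For real $U\in\ker L\cap X$ and $w\in H\cap X$, we have $\langle\mathcal Q(U,w),w\rangle=0$ and
$$\|\mathcal Q(U,w)\|_{X^{-1/2}}\le C\big(\|U\|_{X^{1/2}}\|w\|_X+\|U\|_X\|w\|_{X^{1/2}}\big).\tag{13}$$

*Proof.* Since $U$ is horizontal and independent of $z$, only horizontal derivatives occur in $\mathcal Q$. Thus (13) follows from (9), Hölder's inequality, and the orthogonality of the $\Pi_\lambda$ in each $X^s$. For the other assertions, density allows us to assume finitely many modes.

Three nonzero frequencies cannot sum to zero. If they did, then
$$\sum_i\lambda_i^4-2\sum_{i<m}\lambda_i^2\lambda_m^2=0.$$
But $\lambda_i^2=(1+a_i\pi^{-2})^{-1}$ with $a_i\in\mathbb Q$. The left side is therefore the value at $\pi^{-2}$ of a rational function over $\mathbb Q$ that equals $-3$ at $0$. This contradicts the transcendence of $\pi$.

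Next let $Lw=i\lambda w$ with $\lambda\ne0$. Taking the curl gives $\operatorname{curl}w=(i/\lambda)\partial_zw$. Hence
$$\big[\operatorname{curl}(w\cdot\nabla\bar w+\bar w\cdot\nabla w)\big]_3=\frac i\lambda\,\partial_z(\bar w\cdot\nabla w_3-w\cdot\nabla\bar w_3).$$
The integral in $z$ is zero, because $w_3=0$ on $\partial\Omega$. So $w\cdot\nabla\bar w+\bar w\cdot\nabla w$ is orthogonal to $\ker L=\{J\nabla_h\psi(x)\}$.

The remaining resonant interactions are exactly those in $Q$. The same orthogonality gives $\operatorname{Re}\langle w\cdot\nabla U,w\rangle=0$ on each eigenspace with $\lambda\ne0$. Since $U\cdot\nabla$ is skew, so is $\mathcal Q(U,\cdot)$. ∎

Let $\mathcal E=L^\infty L^2\cap L^2X$, which is contained in $L^4X^{1/2}$.

**Lemma 2.** Equation (5) has a unique weakly continuous solution in $\mathcal E$. It is continuous in $L^2$, and $\partial_zv\in L^2X$ if $\partial_z\gamma\in L^2$.

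The layer equation has at most one solution. That solution is continuous in $L^2$ and satisfies
$$\tfrac12\|M(t)\|^2+\int_0^t\|\nabla_{x,Z}M\|^2=\int_0^t\langle G,M|_{Z=0}\rangle.\tag{14}$$

*Proof.* Suppose $w\in\mathcal E$ is weakly continuous and $\partial_tw\in L^2X^{-1}+L^{4/3}X^{-1/2}$. Horizontal Fourier truncation gives $\frac d{dt}\|w\|^2=2\langle\partial_tw,w\rangle$ and continuity in $L^2$. By (13), this applies to solutions of (5) and to their differences.

Existence for (5) follows from the Galerkin method, Lemma 1 and $\operatorname{Re}S\ge0$. The part $U$ solves a damped two-dimensional Navier–Stokes or Stokes equation, so it is unique. Given $U$, the equation is linear and the energy identity gives uniqueness. This linear equation preserves $|n|$. Summing its energy estimates with weights $n^2$ gives the assertion on $\partial_zv$.

For (7), apply the same identity to $\hat M$ on $a<\xi<b$, with $\xi$ in the role of $z$. The advection term and the terms containing $J$ are skew. Since $(1+\xi)\hat M\in L^2$, we may let $a\to0$ and $b\to\infty$ to obtain (14). Uniqueness and continuity follow. The case $\kappa=\infty$ is the same. ∎

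Existence of $M$ follows from Proposition 10.

## 3. Ekman correctors and relative energy

In Sections 3–5 we assume that $\kappa_\varepsilon\to\kappa\in[0,\infty]$, with $\Sigma=0$ if $\kappa=\infty$. Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$.

For $k\in\mathbb Z^2$ and a $\mathbb C^2$-valued function $\Theta(z)$, the field $\mathcal C[\Theta]=e^{ik\cdot x}(\Theta',-ik\cdot\Theta)$ is divergence free. For real $\mu\ne\pm1$, let $\Lambda$ be the square root of the $2\times2$ matrix $J-i\mu$ whose eigenvalues have positive real parts. For $c\in\mathbb C^2$, set
$$B=\mathcal C\big[\delta\chi(z)\Lambda^{-1}(1-e^{-z\Lambda/\delta})c\big].$$
At $z=0$ we have $B=(c,0)e^{ik\cdot x}$ and $\delta\partial_zB_h=-\Lambda c\,e^{ik\cdot x}$. Differentiation gives
$$(J-i\mu-\delta^2\partial_z^2)B=\delta f+O_{L^2}(\delta^{3/2}),\qquad f=(J-i\mu)\mathcal C[\chi\Lambda^{-1}c].\tag{15}$$
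Moreover $\|B\|_X\le C\delta^{1/2}$, $\nu\|\partial_zB\|^2\le C\sqrt{\kappa_\varepsilon}$, and
$$|B|+|\nabla_hB|+z|\partial_zB|\le C(e^{-z/(C\delta)}+\delta).$$
By (9) and (11), for $w\in V$,
$$|\mathfrak b(w;B)|\le C\delta^{1/2}\|w\|_X\|w\|_{L^\infty_zL^2_x}\le C\varepsilon^{1/4}\|w\|_\nu^2.\tag{16}$$

**Lemma 3.** Put $\alpha_j=|k_j|^2+\sqrt{\kappa_\varepsilon}S(\lambda_j)$. For each $j$ there are uniformly bounded smooth fields $N_j^\pm\in V$, equal to $N_j$ near $z=1$, such that
$$\|N_j^\pm-N_j\|_X\to0,\qquad|\mathfrak b(w;N_j^\pm-N_j)|\le o(1)\|w\|_\nu^2\quad(w\in V).$$
The errors
$$A(N_j^+,w)-\Big(\frac{i\lambda_j}\varepsilon+\alpha_j\Big)\langle N_j^+,w\rangle,\qquad A(w,N_j^-)-\Big(\frac{i\lambda_j}\varepsilon+\alpha_j\Big)\langle w,N_j^-\rangle$$
are bounded by $o(\sqrt{\kappa_\varepsilon})\|w\|$ if $k_j\ne0$, and by $o(1)\|w\|_\nu$ if $k_j=0$. In these two cases, $\|N_j^\pm\|_\nu^2$ is $O(1+\sqrt{\kappa_\varepsilon})$ and $O(1)$ respectively.

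*Proof.* First let $k\ne0$. Put $b=J\hat k+i\lambda\hat k$ and $p_0=-i|k|\rho^{-2}$, so that $(J-i\lambda)b=-ikp_0$. Take $B$ with $\mu=\lambda$ and $c=-b$. By (10) and integration by parts,
$$\langle f,N\rangle=-(ik\cdot\Lambda^{-1}b)\,\overline{p_0}=-(\Lambda^{-1}b,(J-i\lambda)b)_{\mathbb C^2}=(\Lambda b,b)_{\mathbb C^2}=S(\lambda).$$
The last equality holds because $b$ has coordinates $(1\pm\lambda)/\sqrt2$ in the eigenbasis $(J\hat k\pm i\hat k)/\sqrt2$ of $J$.

On the horizontal mode $k$, the eigenvalue $i\lambda$ of $L$ is simple and isolated. We can therefore solve
$$(L-i\lambda)Y=S(\lambda)N-\mathbb Pf$$
with $Y\in H$ in that mode. Choose divergence-free $Y^\delta\in C_c^\infty(\Omega)$ in the same mode, converging to $Y$ in $L^2$ slowly enough that $\|Y^\delta\|_{C^2}\le\delta^{-1/2}$. Then $N^+=N+B+\delta Y^\delta$ belongs to $V$, and (15) gives
$$\mathbb P(J-\delta^2\partial_z^2)N^+=(i\lambda+\delta S(\lambda))N^++o_{L^2}(\delta).$$
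Divide by $\varepsilon$ and integrate by parts against $w$. With (16), this proves the claims for $N^+$.

For $N^-$, replace $(J,\lambda)$ by $(-J,-\lambda)$, keeping $N$ and $b$. This replaces $\Lambda$ by $\Lambda^*$ and $S(\lambda)$ by its conjugate.

If $k=0$, take $N^\pm=(1-\chi(z/d))N$ with $d=\ell^{3/2}$. Then $JN^\pm=i\lambda N^\pm$, $\alpha=0$, and $\nu\|\partial_zN^\pm\|^2\le C\ell^{1/2}$. The argument for (16) applies with the small factor $(d/\ell)^{1/2}$. ∎

To lift $\Sigma$, consider each of its terms $c(t)e^{ik\cdot x-i\mu\tau}$. Take $e^{-i\mu\tau}B$ with datum $\Lambda^{-1}c(t)$, and reflect it by $(B_h,B_3)(z)\mapsto(B_h,-B_3)(1-z)$. Let $a^\Sigma\in V$ be the real part of the sum of these fields.

Then $\|a^\Sigma\|\to0$, the norms $\|a^\Sigma\|_{L^\infty}$ and $\|a^\Sigma\|_\nu$ are bounded, and (16) holds for $a^\Sigma$. By (15), for $w\in V$,
$$\langle\partial_ta^\Sigma,w\rangle+A(a^\Sigma,w)=\sqrt{\kappa_\varepsilon}\langle\Sigma,w_h|_{z=1}\rangle+\langle f^\Sigma,w\rangle,$$
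where $f^\Sigma(t)$ stays within $o(1)$ of a fixed compact subset of $L^2$.

**Lemma 4.** For real $a\in W^{1,1}(0,T;V)$, the field $w=u-a^\Sigma-a$ satisfies
$$
\begin{aligned}
\tfrac12\|w(t)\|^2+\int_0^tD(w,w)\le\tfrac12\|w(0)\|^2+\int_0^t\Big[&\ell^{1/2}\langle g,w_h|_{z=1}\rangle-\langle\partial_ta,w\rangle-A(a,w)\\
&-\theta\mathfrak b(u;a+a^\Sigma)-\langle f^\Sigma,w\rangle\Big].
\end{aligned}\tag{17}
$$
Moreover, $u$ is bounded in $L^\infty L^2$, and $\omega(t):=\|u(t)\|_\nu+\|\mathcal T(t)\|$ is bounded in $L^2(0,T)$.

*Proof.* Expand $\|w\|^2$, and use the energy inequality and (8) with $\phi=a+a^\Sigma$. This gives (17).

For $a=0$, (9) and (16) bound the integrand on the right by $C(\|g\|\|w\|_\nu+\varepsilon^{1/4}\|w\|_\nu^2+\|w\|+1)$. Young's and Gronwall's inequalities give the bounds. ∎

## 4. The interior flow

### 4.1 Evolution over times of order $\varepsilon$

For a horizontal field $c(x)$, define Kato's corrector
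$$\mathcal K_dc=(\Theta_d'c,-\Theta_d\operatorname{div}_hc),\qquad\Theta_d(z)=z\chi(z/d).$$
It is divergence free, equals $(c,0)$ at $z=0$, and satisfies
$$|\mathcal K_dc|+|\nabla_h\mathcal K_dc|+d|\partial_z\mathcal K_dc|\le C\|c\|_{C^2}\mathbf 1_{z<d}.$$

Let $\psi_s$, $0\le s\le s_0$, be a $C^1$ path in $H\cap H^1$ with finitely many horizontal modes. Put
$$c_s=\psi_{s,h}|_{z=0},\qquad m=\sup_s(\|c_s\|_{C^2}+\|\partial_sc_s\|_{C^2}),\qquad\phi_s=\psi_s-\mathcal K_dc_s\in V.$$
Testing (8) with $\phi_s$ at time $t+\varepsilon s$ gives
$$
\begin{aligned}
\Big|\big[\langle u(t+\varepsilon s),\psi_s\rangle\big]_0^{s_0}&-\int_0^{s_0}\langle u(t+\varepsilon s),(\partial_s+J)\psi_s\rangle\,ds\Big|\\
&\le Cmd^{1/2}+\varepsilon\int_0^{s_0}|\mathcal R(t+\varepsilon s;\phi_s)|\,ds,
\end{aligned}\tag{18}
$$
where $\mathcal R(t;\phi)=-D(u,\phi)+\theta\mathfrak b(u;\phi)+\langle\mathcal T,\phi_h|_{z=1}\rangle$.

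**Lemma 5.** If $\varepsilon=o(\ell)$, then $u(\cdot+\varepsilon s_0)-e^{-s_0L}u\to0$ in $L^2L^2$ for each $s_0>0$.

*Proof.* Fix $R$. The part of $u$ outside the modes $|k|\le R$, $|n|\le R/\ell$ has norm at most $C\omega/R$.

Let $\psi$ be a unit vector in the span of these modes. Use (18) with $\psi_s=e^{-sL}\psi$ and $d=\delta$. The integral on the left vanishes.

There are $O(1/\ell)$ such modes. Hence, with constants depending on $R$,
$$m+\|\phi_s\|_{L^\infty}+\|\nabla_h\phi_s\|_{L^\infty}\le C\ell^{-1/2},\qquad\|\partial_z\psi_s\|_{L^2_zL^\infty_x}\le C\ell^{-1},\qquad\|\phi_s\|_\nu\le C\varepsilon^{-1/4}.$$
By (11),
$$|\mathfrak b(u;\phi_s)|\le C\|u\|\big(\ell^{-1/2}\|u\|+\ell^{-1}\|u_3\|_{L^\infty_zL^2_x}+m\|u_3/z\|\big)\le C\omega/\ell.$$
The right side of (18) is thus at most
$$C\varepsilon^{1/4}+C(\varepsilon^{3/4}+\varepsilon/\ell)\int_0^{s_0}\omega(t+\varepsilon s)\,ds.$$
Take the supremum over $\psi$ and then the $L^2$ norm in $t$. Let $\varepsilon\to0$, and then $R\to\infty$. ∎

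### 4.2 Weak convergence

**Lemma 6.** If $\kappa<\infty$, every subsequence of $e^{\tau L}u$ has a further subsequence converging in $C_w$ to an element of $\mathcal E$. If $\kappa=\infty$, then $u_3\to0$ and $(L-J)u\to0$ in $L^2L^2$.

*Proof.* Put $y_j=e^{i\lambda_j\tau}\langle u,N_j^-\rangle=\langle e^{\tau L}u,N_j\rangle+o(1)$. By (8) and Lemma 3,
$$y_j'+\alpha_jy_j=e^{i\lambda_j\tau}\big[\theta\mathfrak b(u;N_j)+\langle\mathcal T,N_{j,h}|_{z=1}\rangle\big]+r_j,\qquad\|r_j\|_{L^1}=o(1+\sqrt{\kappa_\varepsilon}).\tag{19}$$
The bracket is bounded in $L^2(0,T)$. If $\kappa<\infty$, the Arzelà–Ascoli theorem and a diagonal extraction apply.

If $\kappa=\infty$ and $k_j\ne0$, then $\operatorname{Re}\alpha_j\ge c_j\sqrt{\kappa_\varepsilon}$ with $c_j>0$. Duhamel's formula gives $y_j\to0$ in $L^1$, hence in $L^2$ because $y_j$ is bounded. Now use (12). ∎

**Proposition 7.** Let $\kappa<\infty$ and $\theta\varepsilon=o(\ell)$. Then $e^{\tau L}u\to v^\kappa$ in $C_w$. If $\theta=1$, then also
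$$e^{i\lambda_j\tau}\mathfrak b(u;N_j)\rightharpoonup-\langle Q(v^\kappa),N_j\rangle\quad\text{weak-}*\text{ in }L^\infty(0,T).\tag{20}$$

*Proof.* Let $v$ be a subsequential limit from Lemma 6. It suffices to prove (20) with $v$ in place of $v^\kappa$ when $\theta=1$. Indeed, (19) then passes to the limit and gives (5), and Lemma 2 identifies $v$.

Write $u=e^{-\tau L}v+w$. Then $w\to0$ in $C_w$, and $w$ is bounded in $\mathcal E$. The cross terms in $\mathfrak b(u;N_j)$ tend to zero for each $t$, because the orbit $\{e^{-sL}v(t)\}_s$ is relatively compact. The term quadratic in $v$ has the required limit, by truncation with $P_K$, the Riemann–Lebesgue lemma and Lemma 1.

It remains to treat $\mathfrak b(w;N_j)$. By (12), $w_3\to0$ and $(L-J)e^{-sL}w\to0$ in $L^2L^2$, uniformly in $s$. Duhamel's formula gives $(e^{-sL}-e^{-sJ})w\to0$. Put $W=w_1+iw_2$. Lemma 5 and continuity of translations of $v$ now give
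$$W(\cdot+\varepsilon s)-e^{-is}W\to0\quad\text{in }L^2L^2\text{ for every }s>0.$$

Up to terms containing $w_3$,
$$\mathfrak b(w;N_j)=\tfrac12\int|W|^2\operatorname{div}_h\overline{N_{j,h}}+\int c_+W^2+\int c_-\overline W^{\,2},$$
with fixed smooth functions $c_\pm$. Multiply each term by $e^{i\lambda_j\tau}$ and integrate over $(0,t)$. Call the results $I_0,I_{-2},I_2$.

Translating time by $\varepsilon s$ gives $I_r=e^{i(\lambda_j+r)s}I_r+o(1)$. Thus $I_r\to0$ unless $\lambda_j+r=0$. Since $|\lambda_j|\le1$, the only exception is $r=\lambda_j=0$, and in that case $\operatorname{div}_hN_{j,h}=0$. ∎

### 4.3 The energy outside the interior flow

Define
$$v=v^\kappa\ \text{ if }\kappa<\infty,\qquad v=e^{t(\Delta_h-\sqrt{\kappa_\varepsilon}\mathcal S)}\gamma\ \text{ if }\kappa=\infty.\tag{21}$$
The work done by $g$ is
$$\mathcal W(t)=\ell^{1/2}\int_0^t\langle g,u_h|_{z=1}\rangle.$$
With $v_j=\langle v,N_j\rangle$, put
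$$a=\operatorname{Re}\sum_{\rho_j\le K}v_j(t)e^{-i\lambda_j\tau}N_j^+,\qquad w=u-a^\Sigma-a.\tag{22}$$
Below, $\eta_K$ denotes numbers that tend to zero as $K\to\infty$. For fixed $K$, the field $u-w$ is uniformly bounded pointwise, and
$$\limsup\|u-w-e^{-\tau L}v\|_{L^\infty L^2}\le\eta_K.\tag{23}$$

**Proposition 8.** If $\theta\varepsilon=o(\ell)$, then
$$\limsup\ \sup_{t\le T}\Big[\tfrac12\|w(t)\|^2+\int_0^tD(w,w)-\mathcal W(t)\Big]\le\eta_K.\tag{24}$$

*Proof.* We estimate the terms of (17). We have $\|w(0)\|\to\|(1-P_K)\gamma\|$. The term containing $g$ is $\mathcal W(t)+o(1)$, and $\mathfrak b(u;a^\Sigma)\to0$ in $L^1$.

If $\kappa=\infty$ and $k_j\ne0$, then $|v_j(t)|\le Ce^{-c_j\sqrt{\kappa_\varepsilon}t}$. So in all cases Lemma 3 shows that $\|w\|_\nu$ is bounded in $L^2(0,T)$, and that
$$\langle\partial_ta,w\rangle+A(a,w)=\operatorname{Re}\sum_{\rho_j\le K}(v_j'+\alpha_jv_j)e^{-i\lambda_j\tau}\langle N_j^+,w\rangle+o_{L^1}(1).\tag{25}$$
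It also allows us to replace $N_j^+$ by $N_j$ in $\mathfrak b(u;a)$.

Suppose $\kappa<\infty$. By Proposition 7, $P_Kw\to0$ uniformly in time. Therefore (25) tends to zero in $L^1$, and the term containing $f^\Sigma$ contributes at most $\eta_K$. If $\theta=1$, then (20) gives
$$-\int_0^t\mathfrak b(u;a)\to\int_0^t\langle Q(v),P_Kv\rangle$$
uniformly in $t$. By Lemma 1, this limit is at most $\eta_K$ in absolute value.

Suppose $\kappa=\infty$. Then $v_j'+\alpha_jv_j=0$ and $f^\Sigma=0$. In $\mathfrak b(u;a)$, the modes with $k_j\ne0$ contribute $O(\kappa_\varepsilon^{-1/2})$ in $L^1$. For $k_j=0$ we have $|\mathfrak b(u;N_j)|\le C\|u_3\|\|u\|$, which tends to zero in $L^1$ by Lemma 6. ∎

## 5. The surface layer

In this section we assume the hypotheses of Theorem B. Define
$$M^\varepsilon(t,x,Z)=\ell^{1/2}e^{\tau J}u_h(t,x,1-\ell Z),$$
extended by zero for $Z>1/\ell$. By Lemma 4 and the no-slip condition, $M^\varepsilon$ is bounded in $L^\infty L^2\cap L^2H^1$ on $\mathbb T^2\times\mathbb R_+$.

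Fix $Z_0$ and let $\Omega_*=\{0<1-z<Z_0\ell\}$. Let $\mathcal Y$ be the space of horizontal fields on $\Omega$ that vanish outside $\Omega_*$, with norm $\|f\|+\ell\|\partial_zf\|$. Put
$$u^+(t)=u(t+\pi\varepsilon),\qquad\mathfrak p(t)=\int_0^\pi e^{sJ}\big[(L-J)u(t+\varepsilon s)\big]_h\,ds.$$
By (11), $\mathfrak p$ is bounded in $L^\infty L^2\cap L^2H^1$. By (9), it is therefore bounded in $L^4_tL^\infty_zL^2_x$.

The next lemma says that the velocity in the layer reverses after half a period, up to the regular term $\mathfrak p$.

**Lemma 9.** If $\varepsilon=o(\nu^{3/4})$, then $r=u_h+u_h^+-\mathfrak p$ satisfies
$$\|r\|_{L^2\mathcal Y'}\le C(\varepsilon^{1/3}+\ell^{3/4})=o(\ell^{1/2}).$$

*Proof.* Put $R=\varepsilon^{-1/3}$, so that eventually $R\ge\ell^{-1/2}$. Since $r$ is bounded in $L^2X$, its horizontal frequencies above $R$ contribute $O(1/R)$. It therefore suffices to test against $f$ with $\|f\|_{\mathcal Y}\le1$ and frequencies $|k|\le R$.

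Set $f_s=e^{-sJ}f$ and $\psi_s=\mathbb Pf_s=f_s-\nabla q_s$. Here $\Delta q_s=\operatorname{div}_hf_s$ with homogeneous Neumann conditions, so $\|\nabla q_s\|\le1$ and $\|\nabla^2q_s\|\le R$. We have
$$\langle u,\psi_s\rangle=\langle u,f_s\rangle,\qquad\langle u,(\partial_s+J)\psi_s\rangle=-\langle(L-J)u,f_s\rangle.$$
Thus the left side of (18), with $s_0=\pi$, equals $|\langle r,f\rangle|$.

For $k\ne0$, the Fourier coefficient of $q_s$ at the bottom is
$$q_{s,k}(0)=-\int_0^1\frac{\cosh(|k|(1-z))}{|k|\sinh|k|}\;ik\cdot f_{s,k}(z)\,dz.$$
Because $f$ is supported in $\Omega_*$, this is $O(\ell^{1/2}e^{-|k|/2})$, and so is its derivative in $s$. Hence $m\le C\ell^{1/2}$. Choose $d=\ell^{1/2}$. Then $md^{1/2}\le C\ell^{3/4}$ and $\|\nabla\mathcal K_dc_s\|_{L^\infty}\le C$.

By (9), $\|\psi_s\|_{L^\infty_zL^2_x}+\|\phi_s\|_\nu\le CR$. So the linear terms of $\mathcal R$ are at most $CR\omega$, and $|\mathfrak b(u;\mathcal K_dc_s)|\le C\omega$.

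For $\mathfrak b(u;\psi_s)$ we use Bernstein's inequality in $x$ and the bound
$$\|u_3\|_{L^\infty_zL^2_x(\Omega_*)}\le C\ell^{1/2}\|\partial_zu_3\|\le C\ell^{1/2}\omega.$$
Its three parts satisfy
$$
\begin{aligned}
|\langle u,u_h\cdot\nabla_h\psi_s\rangle|&\le\|u\|^2_{L^2_zL^4_x}\|\nabla_h\psi_s\|_{L^\infty_zL^2_x}\le CR^2\omega,\\
|\langle u,u_3\partial_zf_s\rangle|&\le C\ell^{1/2}\omega\,\|\partial_zf_s\|_{L^2_zL^\infty_x}\le CR\ell^{-1/2}\omega\le CR^2\omega,\\
|\langle u,u_3\partial_z\nabla q_s\rangle|&\le C\omega\,\|\nabla^2q_s\|_{L^2_zL^\infty_x}\le CR^2\omega.
\end{aligned}
$$
Consequently,
$$|\langle r(t),f\rangle|\le C\ell^{3/4}+C\varepsilon R^2\int_0^\pi\omega(t+\varepsilon s)\,ds.$$
Since $\varepsilon R^2=1/R=\varepsilon^{1/3}$, the lemma follows. ∎

**Proposition 10.** The layer equation has a solution $M$, and
$$M^\varepsilon\rightharpoonup M\ \text{ in }L^2H^1,\qquad\mathcal W(t)\to\int_0^t\langle G,M|_{Z=0}\rangle\ \text{ uniformly on }[0,T].$$
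Moreover, $M^\varepsilon\to M$ in $C_w$ if $\kappa<\infty$, and $\int M^\varepsilon dx\to M$ in $C_w$ if $\kappa=\infty$.

*Proof.* **Step 1: test functions.** Let $\Psi\in C_c^\infty(\mathbb T^2\times(-Z_0,Z_0);\mathbb R^2)$ be even in $Z$, and put $\Phi=\partial_Z^2\Psi$. As $Z_0$ varies, such $\Phi$ are dense in $L^2(\mathbb T^2\times\mathbb R_+)$, as the cosine transform shows. With $Z=(1-z)/\ell$, set
$$\phi_h=\ell^{-1/2}e^{-\tau J}\Phi,\qquad\phi_3=\ell^{1/2}\operatorname{div}_h(e^{-\tau J}\partial_Z\Psi).$$
Then $\phi\in V$ and $\|\phi_3\|_\nu=O(\ell)$. We insert $\phi$ in (8).

The horizontal part of $\partial_t\phi+\varepsilon^{-1}J\phi$ vanishes. For the vertical part, integrate by parts in $Z$ and use $\partial_Zu_3=\ell^{1/2}\operatorname{div}_h(e^{-\tau J}M^\varepsilon)$. This gives
$$\langle u_3,\partial_t\phi_3\rangle=-\kappa_\varepsilon\langle M^\varepsilon,\mathcal D_\tau J\Psi\rangle,\qquad\mathcal D_\tau=e^{\tau J}\nabla_h\operatorname{div}_h\,e^{-\tau J}.$$
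The operator $\mathcal D_\tau$ equals $\frac12\Delta_h$ plus terms with factors $e^{\pm2i\tau}$.

Since $e^{\tau J}\Sigma$ has no zero frequency, the time integral of the term containing $\Sigma$ is $O(\varepsilon\sqrt{\kappa_\varepsilon}\ell^{-1/2})=o(1)$.

**Step 2: cancellation of the self-interaction.** This step is needed only when $\theta=1$. For horizontal fields $f$, define
$$\Gamma f=f\cdot\nabla_h\phi_h+\Big(\int_z^1\operatorname{div}_hf\Big)\partial_z\phi_h.$$
Its adjoint is
$$\Gamma^*f=(\nabla_h\phi_h)^{\mathsf T}f-\nabla_h\int_0^z\partial_z\phi_h\cdot f,$$
where $\nabla_h\phi_h$ is the Jacobian matrix. Both fields vanish outside $\Omega_*$. Each $z$ derivative of $\phi_h$ costs $\ell^{-1}$, and each integration across $\Omega_*$ gains $C\ell$. Hence
$$\|\Gamma f\|_{\mathcal Y}+\|\Gamma^*f\|_{\mathcal Y}\le C\ell^{-1/2}\|f\|_\nu.\tag{26}$$

By (11), $\|u_3\|_{L^2(\Omega_*)}\le C\ell\omega$. It follows that
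$$\mathfrak b(u;\phi)=I(t)+O(\ell^{1/2}\omega),\qquad I=\langle\Gamma u_h,u_h\rangle.$$
Since $\Gamma$ changes sign after time $\pi\varepsilon$,
$$I(t)+I(t+\pi\varepsilon)=\langle u_h+u_h^+,f^\varepsilon\rangle,\qquad f^\varepsilon=\Gamma^*u_h-\Gamma u_h^+.$$
By (26), $\|f^\varepsilon\|_{L^2\mathcal Y}\le C\ell^{-1/2}$. Also by (26), the integral of $|I|$ over an interval of length $\pi\varepsilon$ is $O((\varepsilon/\ell)^{1/2})$. Lemma 9 therefore gives
$$\int_0^tI=\tfrac12\int_0^t\langle\mathfrak p,f^\varepsilon\rangle+o(1)$$
uniformly in $t$.

For any horizontal field $y$, (26) also gives
$$|\langle y,f^\varepsilon\rangle|\le C\|y\|_{L^\infty_zL^2_x(\Omega_*)}\big(\omega(t)+\omega(t+\pi\varepsilon)\big).\tag{27}$$
In particular, $\langle\mathfrak p,f^\varepsilon\rangle$ is bounded in $L^{4/3}(0,T)$.

For both values of $\theta$ we have now shown that, uniformly in $t$,
$$
\begin{aligned}
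\big[\langle M^\varepsilon,\Phi\rangle\big]_0^t=\int_0^t\Big[&-\kappa_\varepsilon\langle M^\varepsilon,\mathcal D_\tau J\Psi\rangle-\langle\nabla M^\varepsilon,\nabla\Phi\rangle\\
&+\langle e^{\tau J}g,\Phi|_{Z=0}\rangle+\tfrac\theta2\langle\mathfrak p,f^\varepsilon\rangle\Big]+o(1).
\end{aligned}\tag{28}
$$
The last three integrands are bounded in $L^{4/3}$. Moreover $M^\varepsilon(0)\rightharpoonup0$, because $\|\gamma\|_{L^2(\Omega_*)}\to0$.

**Step 3: the limit for $\kappa<\infty$.** By (28), a subsequence of $M^\varepsilon$ converges in $C_w$ to some $M$. The linear terms pass to the limit, with $\mathcal D_\tau$ replaced by $\frac12\Delta_h$.

For the nonlinear term, replace $u(t+\varepsilon s)$ by $e^{-(\tau+s)L}P_Kv^\kappa(t)$ in the definition of $\mathfrak p$, and call the result $\mathfrak p_K$. Proposition 7 and (12) give $\limsup\|\mathfrak p-\mathfrak p_K\|_{L^2L^2}\le C/K$. By (11), the difference is bounded in $L^2H^1$ independently of $K$. Hence (9) gives
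$$\limsup\|\mathfrak p-\mathfrak p_K\|_{L^2_tL^\infty_zL^2_x}\le CK^{-1/2}.$$
By (27), it suffices to compute with $\mathfrak p_K$.

This field is a finite sum of fixed smooth fields multiplied by $v_j(t)e^{-i\lambda_j\tau}$. Its zero-frequency part is
$$-\int_0^\pi e^{sJ}JP_KU\,ds=2P_KU.$$
By (27), each smooth field may be replaced by its trace $y(x)$ at $z=1$, with error $O(\ell)$. For such $y$, a change of variables and an integration by parts give
$$
\begin{aligned}
\langle y,f^\varepsilon\rangle={}&\big\langle y\cdot\nabla_h\Phi-Z(\operatorname{div}_hy)\partial_Z\Phi,\ M^\varepsilon(t)\big\rangle\\
&-\big\langle e^{\tau J}(\nabla_hy)e^{-\tau J}M^\varepsilon(t+\pi\varepsilon),\ \Phi\big\rangle.
\end{aligned}
$$
Convergence in $C_w$ allows us to replace both occurrences of $M^\varepsilon$ by $M(t)$.

The resulting expression has only the fast frequencies $0,\pm2$. Since $|\lambda_j|\le1$, only $\lambda_j=0$ survives time integration. The mean of $e^{\tau J}(\nabla_hy)e^{-\tau J}$ is
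$$\tfrac12(\operatorname{div}_hy)\,\mathrm{Id}+\tfrac12(\partial_1y_2-\partial_2y_1)J.$$
Letting $K\to\infty$, we obtain
$$\tfrac12\int_0^t\langle\mathfrak p,f^\varepsilon\rangle\to-\int_0^t\Big\langle U\cdot\nabla_hM+\frac\zeta2JM,\ \Phi\Big\rangle.$$

The limit of (28) extends by density to even Schwartz functions $\Psi$. Since $\hat\Phi=-\xi^2\hat\Psi$, it gives (7). By Lemma 2, the whole sequence converges.

**Step 4: the limit for $\kappa=\infty$.** Lemma 6 and (9) give $\mathfrak p\to0$ in $L^2_tL^\infty_zL^2_x$, so the nonlinear term vanishes in the limit. Taking $\Psi$ independent of $x$ in (28) shows that $\int M^\varepsilon dx$ converges in $C_w$ to the solution $M$ of the heat equation.

For the other horizontal modes, take any $t_\varepsilon\in[0,T]$ and put $m^\varepsilon(s)=M^\varepsilon(t_\varepsilon+s/\kappa_\varepsilon)$. On this time scale the last three terms of (28) are negligible, and $\tau=t_\varepsilon/\varepsilon+s/\nu$ is still a fast variable. A subsequence of $m^\varepsilon$ therefore converges in $C_w$, on bounded intervals, to a function $m$ with
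$$\hat m_k(s,\xi)=\exp\Big(\frac{s|k|^2}{2\xi^2}J\Big)\hat m_k(0,\xi).$$

Let $\Phi_0$ have a single horizontal mode $k\ne0$, with $\hat\Phi_0$ bounded and compactly supported in $\xi>0$. Plancherel's theorem in the variable $|k|^2/(2\xi^2)$ gives $\int_0^\infty|\langle m(s),\Phi_0\rangle|^2ds\le C$, with $C$ independent of $(t_\varepsilon)$. Thus, for every $s_0$,
$$\limsup\ \sup_{t\le T}\int_0^{s_0}|\langle M^\varepsilon(t+s/\kappa_\varepsilon),\Phi_0\rangle|^2ds\le C.$$
Covering $[0,T]$ by intervals of length $s_0/\kappa_\varepsilon$ gives $\limsup\int_0^T|\langle M^\varepsilon,\Phi_0\rangle|^2dt\le CT/s_0$. Since $s_0$ is arbitrary, this limit is zero.

**Step 5: the work.** In both cases, by density, $\langle M^\varepsilon-M,\Phi_0\rangle\to0$ in $L^2(0,T)$ for every $\Phi_0\in L^2$. In particular, $M^\varepsilon\rightharpoonup M$ in $L^2H^1$.

The trace map $H^1(\mathbb T^2\times\mathbb R_+)\to L^2(\mathbb T^2)$ is compact. So for each $\eta>0$ there are finitely many $\Phi_i\in L^2$ such that
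$$\|f|_{Z=0}\|\le\eta\|f\|_{H^1}+\sum_i|\langle f,\Phi_i\rangle|.$$
Hence $M^\varepsilon|_{Z=0}\to M|_{Z=0}$ strongly in $L^2L^2$. Since $\mathcal W(t)=\int_0^t\langle e^{\tau J}g,M^\varepsilon|_{Z=0}\rangle$, the work converges for each $t$. The integrands are equi-integrable, so the convergence is uniform. ∎

## 6. Proofs of the main results

### Reduction to the profile (21)

We first show that $v^{\kappa_\varepsilon}-v\to0$ in $L^\infty L^2$.

When $g=0$ and $\varepsilon^2=o(\nu)$, (23) and (24) give $e^{\tau L}u-v\to0$. Now let $\kappa_i\to\kappa$, with $0<\kappa_i<\infty$. Apply this fact for each constant ratio $\kappa_i$. We find $\varepsilon_i$ and $\nu_i=\kappa_i\varepsilon_i$, with $\varepsilon_i,\nu_i,\varepsilon_i^2/\nu_i\le1/i$, and Leray solutions $u_i$ with $g=0$, such that
$$\|e^{tL/\varepsilon_i}u_i-v^{\kappa_i}\|_{L^\infty L^2}\le1/i.$$
Applying the same fact to the sequence $(u_i)$ proves the claim. It therefore suffices to prove the theorems with $v$ in place of $v^{\kappa_\varepsilon}$.

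### Proof of Theorem B

Let $u^{\rm lay}$ be the layer term in the statement, and let $w$ be given by (22). Put
$$W^\varepsilon=\ell^{1/2}e^{\tau J}w_h(t,x,1-\ell Z),$$
extended by zero. For fixed $K$, the difference $W^\varepsilon-M^\varepsilon$ is bounded in $L^\infty L^2\cap L^2H^1$ and is $O(\ell^{1/2})$ pointwise. So $W^\varepsilon$ has the weak convergence properties stated for $M^\varepsilon$ in Proposition 10.

Let $t_\varepsilon\to t$ in $[0,T]$. Then
$$\langle W^\varepsilon(t_\varepsilon),M(t_\varepsilon)\rangle\to\|M(t)\|^2,\qquad\liminf\int_0^{t_\varepsilon}D(w,w)\ge\int_0^t\|\nabla M\|^2.$$
For $\kappa=\infty$, the first limit uses that $M$ is independent of $x$. By (24), Proposition 10 and (14),
$$\limsup\|w(t_\varepsilon)\|^2\le\|M(t)\|^2+2\eta_K.$$
On the other hand,
$$\|w-u^{\rm lay}\|^2\le\|w\|^2-2\langle W^\varepsilon,M\rangle+\|M\|^2.$$
Therefore $\limsup\|(w-u^{\rm lay})(t_\varepsilon)\|^2\le2\eta_K$. Combine this with (23) and let $K\to\infty$. Every sequence of times has a convergent subsequence, so the convergence is uniform on $[0,T]$. ∎

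### Proof of Theorem A

Arguing by subsequences, we may assume that $\kappa_\varepsilon\to\kappa$, and that $\varepsilon^2/\nu$ either tends to zero or is bounded away from zero. By (9) and Lemma 4, $\mathcal W\to0$ uniformly. If $\theta\varepsilon=o(\ell)$, then (23) and (24) prove the theorem.

In the remaining case $\theta=1$, $\kappa=0$ and $\partial_z\gamma\in L^2$. Let $\tilde v\in\mathcal E$ be a subsequential limit from Lemma 6. Keep the notation (22), and put $a^0=e^{-\tau L}P_Kv$ and $w^0=u-a^0$. Then $\|w-w^0\|_{L^\infty X}\to0$, and Lemma 3 gives
$$\mathfrak b(u;a)=\mathfrak b(w^0;a^0)+\langle w^0,a^0\cdot\nabla a^0\rangle+o_{L^1}(1).$$
Formula (25) remains valid. By (5) and Lemma 1, uniformly in $t$,
$$\int_0^t\big[\langle\partial_ta,w\rangle+A(a,w)+\langle w^0,a^0\cdot\nabla a^0\rangle\big]\to\int_0^t\langle Q(P_Kv)-P_KQ(v),\ \tilde v-P_Kv\rangle.$$
By (13), the right side is at most $\eta_K$ in absolute value.

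Finally, (9) and (11) give
$$
\begin{aligned}
|\mathfrak b(w^0;a^0)|&\le\|w^0\|^2_{L^2_zL^4_x}\|\nabla_ha^0\|_{L^\infty_zL^2_x}+\|w^0_3\|_{L^\infty_zL^2_x}\|\partial_za^0\|_{L^2_zL^4_x}\|w^0\|_{L^2_zL^4_x}\\
&\le C(\|v\|_X+\|\partial_zv\|_X)\,\|w^0\|\,\|w^0\|_X.
\end{aligned}
$$
The coefficient is independent of $K$ and belongs to $L^2(0,T)$ by Lemma 2. Young's and Gronwall's inequalities in (17) give $\limsup\|w\|_{L^\infty L^2}^2\le C\eta_K$. Now (23) concludes the proof. ∎

### Proof of Corollary C

We have $\|u^{\rm lay}(t)\|\to\|M(t)\|$. By (7) and uniqueness, $M$ vanishes identically exactly when its boundary datum does. This proves part 1.

For part 2, put $\xi_n=(n+\frac12)\pi$ and
$$u=\big(m(t,z)e^{-\tau J}e_1,0\big),\qquad m=2\beta\sum_{n\ge0}(-1)^n\frac{1-e^{-\nu t\xi_n^2}}{\xi_n^2}\sin(\xi_nz).$$
Here $m$ solves $\partial_tm=\nu\partial_z^2m$, with $m|_{z=0}=0$, $\partial_zm|_{z=1}=\beta$ and zero initial value. Since $u\cdot\nabla u=0$, the field $u$ solves (1) for both values of $\theta$. The envelope is zero, while for $\nu t\le1$,
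$$\|u(t)\|^2=2\beta^2\sum_{n\ge0}\frac{(1-e^{-\nu t\xi_n^2})^2}{\xi_n^4}\asymp\beta^2(\nu t)^{3/2}.\qquad∎$$
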